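\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cO}{\mathcal{O}}
\def\dd{\mathinner{.\,.}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\Dir}{\mathsf{Dir}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1.}~}

\title{A Simple Space-Efficient Index for Uncertain Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{uncertain string} assigns a probability distribution over $\sigma$ letters to each of its $n$ positions. A pattern occurs in it wherever the probabilities of the pattern's letters multiply to at least $\frac1z$. For constant $\sigma$ and patterns of length $m\ge\ell$, Gabory, Liu, Loukides, Pissis, and Zuba (ICDE 2024) gave an index of expected size $\cO(n+\frac{nz}{\ell}\log z)$ that answers a random query in $\cO(m+(1+\frac{nz}{\sigma^m})\log\frac{nz}{\ell})$ expected time. Their proof combines $z$-estimations, minimizers, two compacted tries, and 2D range reporting, and it needs a separate algorithm to build the index in small space. We give a short proof of a stronger statement that uses none of these tools. Our index has the same query bound and \emph{worst-case} size $\cO(n+\frac{nz}{\ell})$. One deterministic loop builds it within that space in $\cO(nz)$ time. The only result we use without proof is constant-time select on a bit vector, and even this is not needed to obtain the original bounds.
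\end{abstract}

\section{Introduction}

Sequence data often come with probabilities attached to their letters. A genome position may vary across a population, for instance, or a sensor reading may be unreliable. An index for such data must find every place where a pattern is sufficiently likely. It is judged by its size, its query time, and the space and time needed to construct it.

\subsection{Our Data Model and Motivation}

An \emph{uncertain} (or \emph{weighted}) \emph{string} $X$ of length $n$ gives, for each position $i$ and letter $a$, the probability $p_i(a)$ of seeing $a$ at $i$. A pattern \emph{occurs} at a position if the product of the probabilities of its letters, read from that position, is at least a fixed threshold $\frac1z$. As in~\cite{BKPR,GLLPZ}, the alphabet size $\sigma$ is constant.

\runin{State of the Art} Optimal query time is possible with an index of size $\cO(nz)$~\cite{BKPR,BKLPR}. Gabory et al.~\cite{GLLPZ} showed that much less space suffices if all patterns have length $m\ge\ell$. Their main theorem~\cite[Theorem~9]{GLLPZ} gives an index of expected size $\cO(n+\frac{nz}{\ell}\log z)$, built in $\cO(nz)$ time and space, with expected query time
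\begin{equation}\label{eq:query}
\cO\Big(m+\Big(1+\frac{nz}{\sigma^m}\Big)\log\frac{nz}{\ell}\Big).
\end{equation}
The expectation in~\eqref{eq:query} is over a uniformly random pattern of length $m$~\cite[Lemma~8]{GLLPZ}. The expectation in the size comes from the density of minimizers on random strings. A second theorem~\cite[Theorem~12]{GLLPZ} lowers the construction space at some cost in time.

\runin{Our Motivation} The proof in~\cite{GLLPZ} converts $X$ into $\lfloor z\rfloor$ ordinary strings, called a $z$-estimation, and samples them with minimizers. It stores the contexts of the samples in two compacted tries, encodes the edge labels by lists of mismatches, and joins the tries by 2D range reporting. The small-space construction adds a depth-first traversal of another trie and a sorting phase based on longest common prefix queries. We show that all of these steps can be avoided.

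\subsection{Our Techniques and Results}

We sample $X$ at \emph{evenly spaced} positions, so the number of samples is known in advance. The price is that a query does not know how the pattern is aligned with the samples and must try every shift. However, the query bound~\eqref{eq:query} already pays for $m+\log\frac{nz}{\ell}$ steps, so we can try every shift if each costs constant expected time. A direct-address table achieves this.

We obtain one index that meets~\eqref{eq:query} for every $X$ (Theorem~\ref{thm:index}) and can be built within its own size (Theorem~\ref{thm:construction}). The two theorems imply~\cite[Theorem~9]{GLLPZ}. They also improve on the bounds of~\cite[Theorem~12]{GLLPZ}, although we do not build the particular trie named there. In the table below, a star marks a bound that holds in expectation.

\begin{center}\small
\begin{tabular}{llll}
\toprule
 & Index size & Construction space & Construction time\\
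\midrule
\cite[Theorem~9]{GLLPZ} & $\cO(n+\frac{nz}{\ell}\log z)^*$ & $\cO(nz)$ & $\cO(nz)$\\[2pt]
\cite[Theorem~12]{GLLPZ} & $\cO(n+\frac{nz}{\ell}\log z)^*$ & $\cO(n+\frac{nz}{\ell}\log z)^*$ & $\cO(nz\log\ell+\frac{nz}{\ell}\log\frac{nz}{\ell}\log z)^*$\\[2pt]
This paper & $\cO(n+\frac{nz}{\ell})$ & $\cO(n+\frac{nz}{\ell})$ & $\cO(nz)$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Paper Organization}

Section~\ref{sec:prel} fixes the model and proves the one fact about weighted strings that we need. Section~\ref{sec:index} describes the index and its queries, and Section~\ref{sec:construction} builds it. Section~\ref{sec:noselect} recovers the bounds of~\cite{GLLPZ} without any external result. Section~\ref{sec:related} credits earlier work, and Section~\ref{sec:discussion} discusses limitations.

\section{Preliminaries and Problem Definition}\label{sec:prel}

\noindent{\bf Strings.}~The alphabet is $\Sigma=\{0,\ldots,\sigma-1\}$, with $2\le\sigma=\cO(1)$. Strings and arrays are indexed from $0$. We write $S[i\dd j)$ for $S[i]\cdots S[j-1]$ and $\varepsilon$ for the empty string. The \emph{value} of a string is the integer that it spells in base $\sigma$, most significant digit first. Inside asymptotic bounds, $\log x$ means $\log_2\max\{x,2\}$.

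\runin{Weighted Strings} The weighted string $X$ consists of distributions $p_0,\ldots,p_{n-1}$ on $\Sigma$. To avoid boundary cases, we set $p_i(0)=1$ for every other integer $i$. The \emph{probability} of a string $U$ at position $i$ is $\prod_{j<|U|}p_{i+j}(U[j])$. Given $z\ge1$, we call $U$ \emph{solid} at $i$ if this probability is at least $\frac1z$. Every fragment of a solid string is solid at its own position. For each $i$ we fix a most probable letter $H[i]$, the \emph{heavy} letter. Every other letter has probability at most $\frac12$ at $i$.

\begin{definition}
The \emph{core} of a string $S$ at position $i$ is the shortest prefix $C$ of $S$ such that $S[j]=H[i+j]$ for all $|C|\le j<|S|$. The \emph{weight} $\omega_i(S)$ is the probability of the core at $i$. We call $S$ \emph{admissible} at $i$ if $\omega_i(S)\ge\frac1z$.
\end{definition}

\begin{example}\label{ex:admissible}
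Let $\sigma=2$, $z=4$, and $(p_0(0),p_1(0),p_2(0))=(\frac23,\frac12,\frac14)$, with heavy letters $001$. The admissible strings of length $3$ at position $0$ are $001$, $011$, and $101$. Their cores are $\varepsilon$, $01$, and $1$, and their weights are $1$, $\frac13$, and $\frac13$. The string $101$ has probability $\frac18$, so it is admissible but not solid.
\end{example}

The next lemma is due to Barton et al.~\cite{BKPR}, and its last part rests on an observation of Amir et al.~\cite{ACIKZ}. We include the proof.

\begin{lemma}\label{lem:admissible}
The following hold for every position $i$ and every $t\ge0$.
\begin{enumerate}
\item[(a)] A string of length at most $t$ that is solid at $i$ is a prefix of a length-$t$ string that is admissible at $i$.
\item[(b)] For a letter $a$ and a string $S$, we have $\omega_i(aS)=1$ if $a=H[i]$ and $\omega_{i+1}(S)=1$. Otherwise, $\omega_i(aS)=p_i(a)\,\omega_{i+1}(S)$. In particular, if $aS$ is admissible at $i$, then $S$ is admissible at $i+1$.
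\item[(c)] At most $z$ strings of length $t$ are admissible at $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Append heavy letters. The core of the result is a prefix of the solid string.

(b) A nonempty core ends with a non-heavy letter, so a weight equals $1$ exactly when the core is empty. The core of $aS$ is empty if $a$ is heavy and the core of $S$ is empty. Otherwise, it is $a$ followed by the core of $S$.

(c) For an admissible $S$ of length $t$, let $V_S$ be its longest solid prefix. It contains the core, so $S$ is $V_S$ followed by heavy letters. Suppose that $V_S$ is a proper prefix of some $V_{S'}$. Then $|V_S|<t$, and $V_S$ stays solid when extended by some letter, hence also when extended by the heavy letter. This gives a longer solid prefix of $S$, a contradiction. The strings $V_S$ are therefore distinct, and none is a prefix of another. If we draw letters independently from $p_i,p_{i+1},\ldots$, then the events ``the outcome begins with $V_S$'' are disjoint, and each has probability at least $\frac1z$.
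\end{proof}

\noindent{\bf Problem Definition.}~In \textsc{$\ell$-Weighted Indexing}~\cite{GLLPZ}, we preprocess $X$, $z$, and an integer $\ell\ge1$. A query is a string $P$ of length $m\ge\ell$, and the answer is the set of all $i\in[0,n-m]$ at which $P$ is solid. We may assume that $\ell\le m\le n$. We use the model of~\cite{BKPR}: a word RAM with words of $\Omega(\log(nz))$ bits, in which a probability takes $\cO(1)$ words and probabilities are multiplied and compared exactly in $\cO(1)$ time. Space is counted in words unless bits are specified.

\runin{Monotone Arrays} We use one textbook data structure.

\begin{lemma}[\cite{Clark}; see also~\cite{Navarro}]\label{lem:select}
A bit vector of length $B$ can be preprocessed, in $\cO(B)$ time and space, into $\cO(B)$ bits plus $\cO(1)$ words, so that the position of its $r$th set bit can be found in $\cO(1)$ time for any $r$.
\end{lemma}

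\begin{corollary}\label{cor:monotone}
A nondecreasing array $A$ of $\cO(N)$ nonnegative integers, each of them $\cO(N)$, can be encoded in $\cO(N)$ time and space, using $\cO(N)$ bits plus $\cO(1)$ words, so that any entry can be read in $\cO(1)$ time.
\end{corollary}

\begin{proof}
The numbers $A[r]+r$ are strictly increasing. Set the bits at these positions and apply Lemma~\ref{lem:select}.
\end{proof}

\section{The New Index: Sorted Levels over Evenly Spaced Blocks}\label{sec:index}

\noindent{\bf Main Idea.}~We place a block of $2L\approx2\log_\sigma(nz)$ positions every $h\ge\ell$ positions. For each length $t\le 2L$, we sort the admissible strings that fill the last $t$ positions of a block. There are $\cO(\frac{nz}{h})$ of them per length, and sorted order lets us store each in $\cO(1)$ \emph{bits}. All lengths together thus take $\cO(\frac{nz}{h})$ words (Lemma~\ref{lem:size}). A short string can be looked up in any one of these lists quickly (Lemma~\ref{lem:search}), and $h$ lookups find every occurrence of the pattern (Lemma~\ref{lem:cover}).

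\runin{Blocks and Levels} Let
\[
L=\min\{n,\lfloor\log_\sigma(nz)\rfloor+1\},\quad h=\max\{\ell,L\},\quad K=\lceil n/h\rceil+1,\quad N=\lfloor z\rfloor K,\quad q=\lceil\log_\sigma N\rceil .
\]
Then $1\le L\le h\le n$, $N\le\frac{3nz}{h}$, and $N\le\sigma^q<\sigma N$. For $0\le k<K$, \emph{block $k$} is the interval $[kh-L,kh+L)$. Blocks may overlap.

For $0\le t\le 2L$, \emph{level $t$} is the list of all pairs $(S,k)$ such that $0\le k<K$ and $S$ is a length-$t$ string admissible at position $kh+L-t$. We call these pairs \emph{rows}. They are sorted lexicographically by $S$, with ties broken by $k$, and numbered from $0$. By Lemma~\ref{lem:admissible}(c), a level has at most $N$ rows. Row number $k$ of level $0$ is $(\varepsilon,k)$. By Lemma~\ref{lem:admissible}(b), every row $(aS,k)$ of level $t\ge1$ has a \emph{parent} $(S,k)$ in level $t-1$. The \emph{key} of a row $(S,k)$ is the value of $S[0\dd q)$, where letters beyond the end of $S$ are read as $0$.

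The rows themselves are not stored. The index consists of $X$, the powers $\sigma^0,\ldots,\sigma^q$, and three arrays for each level $t\ge1$:
\begin{itemize}
\item $\Link_t[r]=aN+r'$, where $a$ is the first letter of row $r$ and $r'$ is the number of its parent;
\item $\Dir_t[y]$, for $0\le y\le\sigma^q$, is the number of rows whose key is smaller than $y$;
\item $\Next_t[r]=S[q]$, the letter that follows the key, where row $r$ is $(S,k)$.
\end{itemize}

\begin{lemma}\label{lem:size}
The index fits in $\cO(n+N)$ words, with $\cO(1)$-time access to every array entry.
\end{lemma}

\begin{proof}
Rows are ordered first by their first letter and then in the order of their parents. Hence $\Link_t$ is increasing, and its entries are below $\sigma N$. The array $\Dir_t$ is nondecreasing and has $\cO(N)$ entries, each at most $N$. We encode both with Corollary~\ref{cor:monotone} and store $\Next_t$ as a packed array of letters. A level then takes $\cO(N)$ bits plus $\cO(1)$ words. Since $L=\cO(\log(nz))$ and $L\le n$, the $2L$ levels take $\cO(N+n)$ words. So do $X$ and the powers of $\sigma$.
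\end{proof}

\noindent{\bf Searching a Level.}~The array $\Dir_t$ narrows a search to a few rows. We then follow parents, which both checks the remaining letters and reveals the block.

\begin{lemma}\label{lem:search}
Let $s\le L\le t\le2L$ and $u=\min\{s,q\}$. Given a string $W\in\Sigma^s$ and the value $x$ of $W[0\dd u)$, we can output $k$ for every row $(S,k)$ of level $t$ such that $S$ begins with $W$. If $W$ is uniformly random, then the expected number of outputs is at most $N/\sigma^s$ and the expected time is $\cO(1+LN/\sigma^s)$.
\end{lemma}

\begin{proof}
The rows that begin with $W[0\dd u)$ are those with keys in $[x\sigma^{q-u},(x+1)\sigma^{q-u})$. They are consecutive, and two entries of $\Dir_t$ give their range. From each such row $(S,k)$ we climb towards level $0$, reading the number of the parent as the $\Link$ entry modulo $N$. After $j$ steps we are at the row $(S[j\dd t),k)$ of level $t-j$. If $q+j<s$, then the $\Next$ entry of this row is $S[q+j]$, and we abandon the climb unless it equals $W[q+j]$. The climb thus reaches level $0$ exactly when $S$ begins with $W$. In that case it ends at row number $k$, which we output.

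Let $c_j$ be the number of rows of level $t$ that begin with $W[0\dd j)$. If a row shares exactly $\lambda$ initial letters with $W$, where $u\le\lambda<s$, then its climb costs $\cO(\lambda-u+1)$, and the row is counted in each of $c_u,\ldots,c_\lambda$. Each of the $c_s$ completed climbs costs $\cO(L)$. The time is therefore
\[
\cO(1+c_u+\cdots+c_s+Lc_s).
\]
A fixed row is counted in $c_j$ with probability $\sigma^{-j}$, so $\mathbb{E}[c_j]\le N/\sigma^j$. Since $\sigma^q\ge N$, we get $\mathbb{E}[c_u+\cdots+c_s]\le 2N/\sigma^u\le2\max\{1,N/\sigma^s\}$.
\end{proof}

\noindent{\bf Trying All Shifts.}~Every position $i\in[0,n)$ can be written as $i=kh-\rho$, with $k=\lceil i/h\rceil<K$ and a \emph{shift} $\rho\in[0,h)$. An occurrence at $i$ starts inside block $k$ if $\rho\le L$, and enters that block after $\rho-L$ letters otherwise. We look up its first few letters inside the block. Given $P$, let
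\[
s=\min\{m,L\},\qquad d_\rho=\max\{0,\rho-L\},\qquad t_\rho=L+\min\{\rho,L\},\qquad W_\rho=P[d_\rho\dd d_\rho+s).
\]

\begin{lemma}\label{lem:cover}
For every $\rho\in[0,h)$ we have $d_\rho+s\le m$, so $W_\rho$ is well defined. If $0\le k<K$ and $P$ is solid at $kh-\rho$, then level $t_\rho$ has a row $(S,k)$ such that $S$ begins with $W_\rho$.
\end{lemma}

\begin{proof}
The inequality is clear if $d_\rho=0$. Otherwise $L<\rho<h$, so $h=\ell$ and $d_\rho+s\le\rho<\ell\le m$. If $P$ is solid at $kh-\rho$, then $W_\rho$ is solid at $kh-\rho+d_\rho=kh+L-t_\rho$. As $s\le L\le t_\rho$, Lemma~\ref{lem:admissible}(a) provides the row.
\end{proof}

\noindent{\bf Main Result.}~We can now answer queries.

\begin{theorem}\label{thm:index}
For every weighted string $X$ of length $n$ over an alphabet of constant size $\sigma$, every $z\ge1$, and every $\ell\ge1$, there is an index of size $\cO(n+\frac{nz}{\ell})$ that correctly answers all \textsc{$\ell$-Weighted Indexing} queries. For every $m\ge\ell$, its expected query time on a uniformly random pattern of length $m$ is $\cO(m+(1+\frac{nz}{\sigma^m})\log\frac{nz}{\ell})$.
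\end{theorem}

\begin{proof}
The size follows from Lemma~\ref{lem:size} and $N\le\frac{3nz}{\ell}$.

For each $\rho\in[0,h)$, we search for $W_\rho$ in level $t_\rho$ using Lemma~\ref{lem:search}. The values $x$ for all these searches are computed in $\cO(m)$ total time by sliding a window along $P$. For each output $k$, we check directly against $X$, in $\cO(m)$ time, whether $i=kh-\rho$ lies in $[0,n-m]$ and $P$ is solid at $i$. If so, we report $i$. An array of $n$ marks suppresses repeated reports, and we erase the marks we set when the query ends. Everything reported is an occurrence, and by Lemma~\ref{lem:cover} no occurrence is missed.

If $P$ is uniformly random, then so is each $W_\rho$. We sum the bounds of Lemma~\ref{lem:search} over the $h\le m+L$ shifts, add the cost of the checks, and use $hN\le3nz$. The expected time is
\[
\cO\Big(m+L+(L+m)\frac{nz}{\sigma^s}\Big).
\]
If $m\le L$, then $s=m$ and this is $\cO((1+\frac{nz}{\sigma^m})L)$. If $m>L$, then $L<n$, so $\sigma^s=\sigma^L>nz$ and this is $\cO(m)$. In both cases the expected time is $\cO(m+(1+\frac{nz}{\sigma^m})\log(nz))$.

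It remains to replace $\log(nz)$ by $\log\frac{nz}{\ell}$. If $\ell^2\le nz$, then $\log(nz)\le2\log\frac{nz}{\ell}$. Otherwise $nz<m^2$, and $(1+\frac{nz}{\sigma^m})\log(nz)\le(1+\frac{m^2}{2^m})\cdot2\log m=\cO(m)$.
\end{proof}

\section{Space-efficient Construction of the Index}\label{sec:construction}

\noindent{\bf Main Idea.}~Each level is obtained from the previous one by prepending letters. If we prepend them in alphabetical order, the new level comes out sorted, and the old one can be discarded.

\runin{Main Result} The construction needs no further data structure.

\begin{theorem}\label{thm:construction}
The index of Theorem~\ref{thm:index} can be constructed deterministically in $\cO(nz)$ time and $\cO(n+\frac{nz}{\ell})$ space.
\end{theorem}

\begin{proof}
We find the heavy letters in $\cO(n)$ time. During the construction, a row $(S,k)$ is an $\cO(1)$-word record $(k,\omega,v)$. Here $\omega$ is the weight of $S$, and $v$ is the value of $S[0\dd q+1)$, padded with zeros as before. The key of the row is $\lfloor v/\sigma\rfloor$, and its $\Next$ entry is $v\bmod\sigma$. Level $0$ consists of the records $(k,1,0)$ for $0\le k<K$. For $t=1,\ldots,2L$, we produce level $t$ as follows.
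\begin{quote}
For $a=0,\ldots,\sigma-1$, scan level $t-1$ in order. For its row number $r'$, with record $(k,\omega,v)$, let $i=kh+L-t$. Set $\omega'=1$ if $a=H[i]$ and $\omega=1$, and set $\omega'=p_i(a)\,\omega$ otherwise. If $\omega'\ge\frac1z$, append the record $(k,\omega',a\sigma^q+\lfloor v/\sigma\rfloor)$ to level $t$, and append $aN+r'$ to $\Link_t$.
\end{quote}
By Lemma~\ref{lem:admissible}(b), this produces exactly the rows of level $t$, with the correct weights. They appear in order of first letter and then of parent, which is their sorted order. One more scan gives $\Dir_t$ and $\Next_t$. We encode the three arrays as in Lemma~\ref{lem:size} and discard the records of level $t-1$.

Each level takes $\cO(N)$ time and $\cO(N)$ reusable working space. The total time is $\cO(n+LN)$, which is $\cO(nz)$ because $LN\le hN\le3nz$. The total space is $\cO(n+N)$.
\end{proof}

\section{The Original Bounds Without Select}\label{sec:noselect}

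Lemma~\ref{lem:select} is needed only to improve on the size bound of~\cite{GLLPZ}. To match that bound, the following encoding can replace Corollary~\ref{cor:monotone}.

Cut a monotone array into groups of $h$ consecutive entries, and keep the first entry and a pointer for each group. Call a group \emph{wide} if its last entry exceeds its first by more than $h^2$. There are $\cO(N/h^2)$ wide groups, and we store their entries in full. In every other group, we store each entry as an $\cO(\log h)$-bit difference from the first. This takes $\cO(1+N/h)$ words plus $\cO(N\log h)$ bits, is built in $\cO(N)$ time, and gives $\cO(1)$-time access.

Since $L\le h$, the index size and the construction space become $\cO(n+N\log h)$. This is $\cO(n+\frac{nz}{\ell}\log\ell)$, because $h\ge\ell$ and $\frac{\log x}{x}$ is nonincreasing up to a constant factor. If $z\ge\sqrt\ell$, then $\log\ell\le2\log z$. Otherwise, $\frac{z}{\ell}\log\ell=\cO(1)$. In both cases the space is $\cO(n+\frac{nz}{\ell}\log z)$ in the worst case. The construction and query times do not change.

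\section{Related Work}\label{sec:related}

Amir et al.~\cite{ACIKZ} reduced weighted indexing to property matching and bounded by $z$ the number of maximal solid strings at a position. Indexes of size $\cO(nz)$ followed in~\cite{BKPR,BKLPR,CILP}. The closest work to ours is that of Gabory et al.~\cite{GLLPZ}, from which we take the problem and the averaging over random patterns. Zuba, Lachish, and Pissis~\cite{ZLP} later accelerated the computation of minimizers in its small-space construction, while keeping the design of the index.

The ingredients of our index are known. The admissible strings of one block form the \emph{solid factor trie} of Barton et al.~\cite{BKPR} for that block, and the weight update in Section~\ref{sec:construction} is theirs. The same trie underlies the small-space construction in~\cite{GLLPZ}. Sampling at regular intervals and trying all shifts goes back to sparse suffix trees~\cite{KU}. The increasing array $\Link_t$ is a version of the function $\Psi$ of compressed suffix arrays~\cite{GV}. Related encodings exist for tries~\cite{FLMM} and, with one sorted order per column, in the positional Burrows--Wheeler transform~\cite{Durbin}. A table indexed by the first $q$ letters appears in~\cite{MM}, and the encoding in Corollary~\ref{cor:monotone} is that of Elias~\cite{Elias}. Our contribution is to combine these ideas on blocks of logarithmic length, so that each shift costs constant expected time beyond the work spent on its matches.

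\section{Discussion: Limitations and Future Work}\label{sec:discussion}

Our space and construction bounds hold for every input, and every answer is correct. The query bound, like that of~\cite{GLLPZ}, is an average over patterns. A particular pattern can be much slower, because we filter with only $\cO(\log(nz))$ of its letters per shift. On repetitive data, the minimizer-based index, which filters with the whole pattern, may produce far fewer false candidates. We have not implemented our index and make no claim about its practical speed. It would be interesting to obtain an output-sensitive worst-case query time in $\cO(n+\frac{nz}{\ell})$ space with an equally short proof.

\end{document}
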